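\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Corollary}[Lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathfrak Z}
\newcommand{\X}{\mathfrak X_0}
\newcommand{\e}{\varepsilon}
\newcommand{\hi}[1]{\langle #1\rangle}

\begin{document}
\title{Strictly quasi-prime Banach spaces saturated with $c_0$ or $\ell_p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a $c_0$ saturated isomorphic predual of $\ell_1$ on which every operator is a multiple of the identity plus an operator factoring through $c_0$. Whenever it is split into two infinite dimensional summands, one is isomorphic to $c_0$ and the other to the whole space. For every $1\le p<\infty$ we obtain an $\ell_p$ saturated space with the corresponding decomposition property. We also determine the complemented subspaces of the $c_0$ saturated space $\X$ of Argyros and Petsoulas. That space is primary but not quasi-prime, which answers their question.
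\end{abstract}
\maketitle

\section*{Introduction}

By Sobczyk's theorem, a separable $c_0$ saturated Banach space always splits off a copy of $c_0$. We show that a space very different from $c_0$ may have no other decomposition.

\medskip\noindent\textbf{Theorem A.}
There is a separable Banach space $\Z_\infty$ with the following properties.
\begin{enumerate}
\item[(i)] It is $c_0$ saturated and does not embed into a space with an unconditional basis.
\item[(ii)] It is an $\mathcal L_\infty$ space, and its dual is isomorphic to $\ell_1$.
\item[(iii)] Every operator on it equals $\lambda I+S$, where $S$ factors through $c_0$.
\item[(iv)] If $\Z_\infty=Y\oplus Z$ with $Y,Z$ infinite dimensional, then one summand is isomorphic to $c_0$ and the other to $\Z_\infty$.
\end{enumerate}

Following Argyros and Raikoftsalis \cite{AR}, a space $X$ is \emph{quasi-prime} if, up to isomorphism, it has a unique decomposition into two infinite dimensional summands, and this has the form $X\oplus Y$. It is \emph{strictly quasi-prime} if moreover $Y\not\cong X$.

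Argyros and Petsoulas \cite{AP} constructed a space $\X$ with separable dual satisfying (i). In each of its decompositions one summand embeds into $c_0$ and the other contains a copy of $\X$. Each of its operators is $\lambda I+S$, where $S$ is an isomorphism only on subspaces that embed into $c_0$. Theorem A replaces these embeddings by isomorphisms and by an exact factorization. Properties (iii) and (iv) were known for certain nonseparable $C(K)$ spaces, due to Koszmider \cite{Ko} and to Koszmider and Laustsen \cite{KL}. The separable strictly quasi-prime spaces of \cite{AR} and of Zisimopoulou \cite{Z} are saturated neither with $c_0$ nor with $\ell_p$. Our construction covers all of these classical spaces.

\medskip\noindent\textbf{Theorem B.}
For every $1\le p<\infty$ there is a separable $\ell_p$ saturated space $\Z_p$, not embeddable into a space with an unconditional basis, with the following property. If $\Z_p=Y\oplus Z$ with $Y,Z$ infinite dimensional, then one summand is isomorphic to $\ell_p$ and the other to $\Z_p$. For $p>1$ the dual of $\Z_p$ is separable.
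\medskip

These spaces are not reflexive, and we do not decide whether reflexive examples exist for $1<p<\infty$.

It is asked in \cite{AP} whether $\X$ itself is strictly quasi-prime. It is not, so a new space was needed for Theorem A. Let $\mathcal C$ be the $c_0$ sum of a Banach--Mazur dense sequence of finite dimensional spaces, each repeated infinitely often.

\medskip\noindent\textbf{Theorem C.}
Up to isomorphism, the complemented subspaces of $\X$ are exactly $\X$ and the complemented subspaces of $\mathcal C$. The space $\X$ is primary. It has continuum many pairwise nonisomorphic complemented subspaces, and it is not quasi-prime.
\medskip

The norm of $\Z_p$ is defined by the Bourgain--Delbaen method \cite{BD}, in the form given to it by Argyros and Haydon \cite{AH}, with projections on intervals as in \cite{MPS}. From \cite{AH} we take the coding, the dependent sequences and the splitting of vectors according to the weights of their coordinates. The guiding idea comes from \cite{AP}, where the conditional operations are applied only at the last step. Here they may be used again, but only after multiplication by a small factor. This gives a weaker norm $\|\cdot\|_G$, with respect to which operators are asymptotically scalar. For $p=\infty$ the local $\ell_\infty$ structure turns this into a factorization through $c_0$.

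For $p<\infty$ we insert copies of $\ell_p$, as in \cite{Z}, and add one more operation. When $p>1$ it is the Tsirelson type operation that generates $\ell_p$ \cite{B,AD}; see \cite{H,GPZ} for its role in $\mathcal L_\infty$ spaces. When $p=1$ it is the operation of the Schur space of \cite{BD}, under a constraint in the spirit of \cite{AM}. The decomposition is then not shrinking, and a different argument (Lemma \ref{omega}) is needed to control the operators.

Section 1 contains the construction, and Sections 2 and 3 the norm estimates. Saturation is proved in Section 4, and Theorems A and B in Section 5. A reader interested only in Theorem A may ignore the weight $0$ and the seminorms $\hi\cdot_h$. Section 6 proves Theorem C and is independent of the others.

All spaces are real. For sets of integers, $E<F$ means $\max E<\min F$. We use the following classical facts (see \cite{AK}).
\begin{enumerate}
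\item[i.] Infinite dimensional complemented subspaces of $c_0$ or $\ell_p$ are isomorphic to the whole space.
\item[ii.] An operator on $C(K)$ that is not weakly compact is bounded away from $0$ on a bounded disjointly supported sequence.
\item[iii.] An operator from $\ell_\infty$ into a separable space is weakly compact, and maps weakly compact sets to compact sets.
\end{enumerate}

\section{The norming set of the space $\Z_p$}

Fix $1\le p\le\infty$, with conjugate exponent $q$. Let $V=\ell_p$ if $p<\infty$ and $V=\{0\}$ if $p=\infty$. Let $\Phi$ be a countable symmetric norming subset of $B_{V^*}$. We shall norm the space of finitely supported sequences $x=(d_\gamma^*(x),v_\gamma(x))_{\gamma\in\N}$ with terms in $\R\oplus V$. We write $d_\gamma$ for the $\gamma$-th scalar unit vector and $V_\gamma$ for the $\gamma$-th copy of $V$. The natural projection on an interval $E$ is $P_E$, and $P_s=P_{[1,s]}$.

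If $p>1$, choose an integer $n_0$ with $m_0:=n_0^{1/q}\ge4$. If $p=1$, let $n_0=4$. For $j\ge1$ put
\[m_j=n_{j-1}^2,\qquad K_j=(9n_{j-1})^{m_j},\qquad n_j=K_j^2 .\]
Then $m_{j+1}\ge2m_j^2$ and $3n_{j-1}K_jm_j^2\le n_j$ for $j\ge1$. If $p=1$, put $m_0=n_2$.

\begin{Definition}
We call the positive integers \emph{nodes}. Recursively, each node $\gamma$ receives a \emph{weight} $w(\gamma)\in\{0,\dots,\gamma\}$ and a functional $e_\gamma^*$. The weight $0$ is not used if $p=\infty$. Either $\gamma$ is a \emph{root}, with age $0$ and $e^*_\gamma=d_\gamma^*$, or it receives an admissible triple $(\xi,F,b^*)$, where $F$ is an interval and $\xi<F<\gamma$. In the second case $\gamma$ has the weight $j$ of $\xi$, its age is that of $\xi$ plus one, and
\[e_\gamma^*=e_\xi^*+m_j^{-1}b^*P_F+d_\gamma^*.\]
Let $\rho_\gamma=m_j^{-2}$ if $w(\gamma)=j$ is odd, and $\rho_\gamma=1$ otherwise. The set $G$ consists of the functionals
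\[\pm\rho_\gamma e_\gamma^*\quad(w(\gamma)\ge1),\qquad \pm\tfrac14d_\gamma^*\quad(w(\gamma)=0),\qquad \phi\circ v_\gamma\quad(\phi\in\Phi),\]
and $W=G\cup\{\pm e^*_\gamma:\gamma\in\N\}$. Restricting to $\gamma\le s$ gives $G_s$ and $W_s$.

The triple is \emph{admissible} if $\xi$ has age less than $n_j$ (no restriction when $j=0$ and $p=1$) and the following holds.
\begin{enumerate}
\item If $j\ge2$ is even, $b^*$ is a rational convex combination of members of $G_{\gamma-1}$.
\item If $j$ is odd, $b^*=e_\eta^*$ with $\eta<\gamma$ and $w(\eta)=2\xi$.
\item If $j=0$ and $p>1$, $b^*\in W_{\gamma-1}$.
\item If $j=0$ and $p=1$, $b^*=\pm e_\eta^*$ with $\eta<\gamma$, and $b^*P_F$ belongs to the set $H_\xi$ defined below.
\end{enumerate}
Only countably many triples become admissible at each stage. We may therefore arrange that every weight has infinitely many roots, and that every triple which becomes admissible is given to infinitely many nodes.
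\end{Definition}

A node $\gamma$ of weight $j$ and age $a$ has a \emph{chain} of predecessors $\xi_0<\dots<\xi_a=\gamma$, and
\begin{equation}\label{chain}
e_\gamma^*=\sum_{r=0}^ad^*_{\xi_r}+\frac1{m_j}\sum_{r=1}^ab_r^*P_{F_r},\qquad \xi_{r-1}<F_r<\xi_r.
\end{equation}
We call the functionals $b_r^*P_{F_r}$ its \emph{steps}. If $\xi$ is the last node of the chain with $\xi\le t$, and $f$ is the step following $\xi$, then
\begin{equation}\label{cut}
e_\gamma^*P_t=e_\xi^*+m_j^{-1}fP_t .
\end{equation}
Here and below, missing terms are read as zero.

For $p=1$ and $h\ge1$, the set $H_h$ consists of two kinds of functionals $\pm e_\eta^*P_F$, with $F$ a finite interval. In the first kind $w(\eta)$ is odd and at least $h$. In the second kind, called \emph{segments}, $w(\eta)=0$ and $F=(\xi,t]$ for a node $\xi\ge h$ of the chain of $\eta$. Put $\hi x_h=\sup_{f\in H_h}f(x)$. For $p>1$ put $\hi x_h=0$.

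Finally, let $\|x\|=\sup_{g\in W}g(x)$ and $\|x\|_G=\sup_{g\in G}g(x)$.

\begin{Lemma}\label{bd}
We have $|d_\gamma^*(x)|\le3\|x\|$ and
\[\|P_sx\|\le2\max_{\gamma\le s}\max\{|e_\gamma^*(x)|,\|v_\gamma(x)\|\},\qquad \|P_sx\|_G\le2\sup_{g\in G_s}g(x).\]
\end{Lemma}
\begin{proof}
Let $\mu_s$ be the displayed maximum. We show by induction on $\gamma$ that $|g(P_sx)|\le2\mu_s$ for all $s$ and all $g\in W_\gamma$. For $g=e_\gamma^*$, \eqref{cut} and the inductive hypothesis give the bound $\mu_s+\frac14\cdot4\mu_s$. Next, $d_\gamma^*=e_\gamma^*(P_\gamma-P_{\gamma-1})$ gives $|d_\gamma^*(x)|\le3\mu_\gamma$, which settles $g=\frac14d_\gamma^*$. The remaining cases are immediate.

The same induction works for $G$. Indeed $\rho$ is constant along chains, and in a node of positive weight $b^*$ is a convex combination of earlier members of $G$.
\end{proof}

Let $X=\Z_p$ and $X_G$ be the completions under $\|\cdot\|$ and $\|\cdot\|_G$, and let $J:X\to X_G$ be the formal identity. In both spaces $P_s\to I$ strongly and $\|P_E\|\le4$. The two norms are equivalent on $P_sX$, which is isomorphic to $\ell_p$ if $p<\infty$.

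By triangularity, the values $e_\gamma^*(x)$ and $v_\gamma(x)$, $\gamma\le s$, of a vector $x\in P_sX$ can be prescribed freely. They vanish for $\gamma\le t$ exactly when $P_tx=0$. For $u\in\ell_\infty^s$, let $\iota_su\in P_sX$ be the vector with $e_\gamma^*(\iota_su)=u(\gamma)$ and $v_\gamma(\iota_su)=0$ for $\gamma\le s$. Then $\|u\|\le\|\iota_su\|\le2\|u\|$.

\begin{Lemma}\label{local}
Let $x\in P_sX$, and suppose that $e_\xi^*(x)=0$ for all $\xi\le s$ of weight $j$. (This is automatic if $j>s$.) Then $|e_\gamma^*(P_Ex)|\le8\|x\|/m_j$ for all $\gamma$ of weight $j$ and all intervals $E$.
\end{Lemma}
\begin{proof}
By \eqref{cut}, $|e_\gamma^*(P_tx)|\le4\|x\|/m_j$ for every $t\le s$.
\end{proof}

\begin{Lemma}\label{high}
Let $p=1$ and $x\in P_EX$, where $E=[r,s]$. Let $o_h(x)$ be the supremum of $f(x)$ over the members of $H_h$ of the first kind, and let $\beta(x)=2\max_\gamma|d_\gamma^*(x)|+2\hi x_r$.
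\begin{enumerate}
\item[(a)] $\hi x_h\le\max\{o_h(x),\beta(x)\}$.
\item[(b)] If $\|x\|>\beta(x)$, the functionals $\pm e^*_\gamma$ of weight $0$ may be omitted in computing $\|x\|$.
\item[(c)] If $h\le r$ and $2m_h^2\|x\|_G<\|x\|$, there is $f\in H_h$ with $f=fP_E$ and $f(x)\ge\|x\|/4$.
\item[(d)] If $e_\xi^*(x)=0$ for all $\xi\le s$ of weight $0$, then $\hi x_h=o_h(x)$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Let $w(\gamma)=0$. Let $\xi$ be the first node of its chain with $\xi\ge r$, and let $f$ be the step preceding $\xi$. For $t\le s$,
\begin{equation}\label{first}
e_\gamma^*P_{[r,t]}=m_0^{-1}fP_{[r,t]}+d_\xi^*P_{[r,t]}+e_\gamma^*P_{(\xi,t]},
\end{equation}
and the last term is zero or lies in $H_r$. Hence $|e_\gamma^*(x)|\le\frac12\|x\|+\frac12\beta(x)$, which gives (b).

For (a), consider a segment $e_\gamma^*P_{(\xi',t]}$ with $\xi'\ge h$. If $\xi'\ge r$, it lies in $H_r$. If $\xi'<r$, then $fP_t\in H_h\cup\{0\}$ in \eqref{first}. In either case its value at $x$ is at most $\frac12\hi x_h+\frac12\beta(x)$.

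For (c), take $g\in W$ with $g(x)>\|x\|/2$. By the hypothesis, $g=\pm e_\gamma^*$ with $w(\gamma)$ either odd and at least $h$, or zero. In the first case use $gP_E$. In the second use, with the same sign, the last term of \eqref{first} for $t=s$. The other two terms contribute at most $4\|x\|/m_0+4\|x\|_G\le\|x\|/4$.

In (d), formula \eqref{cut} shows that each segment in $H_h$ has value at most $\hi x_h/m_0$ at $x$.
\end{proof}

\section{Estimating averages and rapidly increasing sequences}

A \emph{block sequence} is a sequence $x_k\in P_{E_k}X$, with given finite intervals $E_1<E_2<\cdots$. For an interval $I$ we write $x_I=\sum_{k\in I}x_k$.

Suppose that $\|x_k\|\le C$, and let $\gamma$ have weight $i$ and age at most $n_i$. In \eqref{chain} each $d^*_{\xi_r}$ acts on only one $x_k$, and each $F_r$ cuts at most two of them. So there are at most $n_i$ disjoint intervals $I_r\subset I$ with
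\begin{equation}\label{rec}
|e_\gamma^*(x_I)|\le8n_iC+\frac1{m_i}\sum_r\|x_{I_r}\|.
\end{equation}
If $i\ge1$, this also holds with $\|x_{I_r}\|_G$ in place of $\|x_{I_r}\|$.

\begin{Lemma}\label{avg}
Let $j\ge1$ and $\delta\ge m_j^{-2}$. Let $(x_k)$ be a block sequence with $\|x_k\|\le C$. The hypotheses and conclusions below concern all intervals $I$.
\begin{enumerate}
\item[(a)] If $\rho_\gamma|e_\gamma^*(x_I)|\le C(1+\delta|I|)$ whenever $w(\gamma)\ge j$, then $\|x_I\|_G\le C(K_j+\delta|I|)$.
\item[(b)] If this hypothesis holds without the factor $\rho_\gamma$, and also $E_1>j$ and $2\hi{x_I}_{j+1}\le C\delta|I|$, then $\|x_I\|\le C(K_j+\delta|I|)$.
\end{enumerate}
\end{Lemma}
\begin{proof}
We prove by induction on $t$ that the norm in question is at most
\[C\big((9n_{j-1})^t+\max\{\delta,4^{-t}\}|I|\big),\]
and then take $t=m_j$. The case $t=0$ is trivial. In the inductive step, the functionals $\frac14d_\gamma^*$ and $\phi\circ v_\gamma$ give at most $C$, and nodes of weight at least $j$ are covered by the hypothesis. Nodes of smaller weight are covered by \eqref{rec}, since $m_i\ge4$ and $8n+\frac14n(9n)^t\le(9n)^{t+1}$.

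The only exception is the weight $0$ in (b) when $p=1$. There Lemma \ref{high}(b) applies, and $\beta(x_I)\le6C+C\delta|I|$.
\end{proof}

\begin{Definition}
A vector $x$ is \emph{$(C,j)$-regular} if $\|x\|\le C$ and, for $1\le i<j$,
\[\hi x_i\le C/m_i,\qquad |e_\gamma^*(P_Ex)|\le C/m_i\quad\text{for all $E$ and all $\gamma$ of weight $i$.}\]
A block sequence is a \emph{$C$-RIS} if $x_k$ is $(C,j_k)$-regular for an increasing sequence $(j_k)$ with $j_{k+1}>\max E_k$.
\end{Definition}

By Lemma \ref{local}, a $C$-RIS satisfies, for each $\gamma$ of weight $i\ge1$ and each $E$,
\begin{equation}\label{one}
|e_\gamma^*(P_Ex_k)|\le8C/m_i\quad\text{for all but at most one }k.
\end{equation}

Let $j\ge1$. We say that $x\in P_sX$ has \emph{type $j$} if $e_\gamma^*(x)=0$ for all $\gamma\le s$ of weight greater than $j$ and, when $p=1$, also for those of weight $0$. By Lemmas \ref{local} and \ref{high}(d), such a vector is $(8m_j\|x\|,l)$-regular for every $l$. Thus bounded block sequences of a fixed type are RIS. An example is $(d_\gamma)_{w(\gamma)=2}$, for which $\|d_\gamma\|_G\ge1$.

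\begin{Lemma}\label{exact}
Let $(x_k)$ be a $C$-RIS and let $j\ge2$ be even. Let $L$ be a set of $n_j$ indices $k$ with $E_k>j$ and $j_k>j+1$. Then $y=\frac{m_j}{n_j}\sum_{k\in L}x_k$ satisfies
\[\|y\|\le16C,\qquad|d_\gamma^*(y)|\le3C/m_j,\qquad\hi y_h\le16C/m_h\quad(h\le j),\]
and $|e_\gamma^*(P_Ey)|\le16C/m_{\min\{i,j\}}$ whenever $1\le w(\gamma)=i\ne j$. In particular, every RIS is weakly null.
\end{Lemma}
\begin{proof}
Relabel $L$ as an interval. By \eqref{one}, Lemma \ref{avg}(b) applies with constant $8C$ and $\delta=1/m_j$. So $\|x_I\|\le8C(K_j+|I|/m_j)$, which bounds $\|y\|$. The bound for $d_\gamma^*$ is clear.

For $i<j$, use \eqref{rec} and allow for the two vectors cut by $E$. This gives
\[|e_\gamma^*(P_Ex_L)|\le24Cn_{j-1}K_j+8Cn_j/(m_im_j)\le16Cn_j/(m_im_j).\]
For $i>j$, \eqref{one} gives $|e_\gamma^*(P_Ey)|\le4Cm_j/n_j+8Cm_j/m_i\le16C/m_j$.

Finally, when $p=1$ and $h\le j$, we have $o_h(y)\le16C/m_h$ because $j$ is even. Also $\beta(y)\le6C/m_j+2Cm_j/m_{j+1}$. Now apply Lemma \ref{high}(a).
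\end{proof}

\begin{Proposition}\label{shrink}
Let $p>1$.
\begin{enumerate}
\item[(a)] A continuous seminorm $\nu$ that tends to $0$ on every RIS tends to $0$ on every bounded block sequence.
\item[(b)] The decomposition of $X$ is shrinking, and $X^*$ is isomorphic to the $\ell_1$ sum of countably many copies of $\R\oplus V^*$.
\item[(c)] Every weakly compact operator $S$ on $X$ satisfies $\|S(I-P_s)\|\to0$.
\end{enumerate}
\end{Proposition}
\begin{proof}
(a) Let $(x_k)$ be a block sequence in the unit ball, and let $s=\max E_k$. Put $x'_{k,j}=\iota_su$, where $u(\gamma)=e_\gamma^*(x_k)$ if $w(\gamma)>j$ and $u(\gamma)=0$ otherwise. This vector lies in $P_{E_k}X$ and is $(16,j)$-regular by Lemma \ref{local}. The vector $x_k-x'_{k,j}$ has type $j$. We can therefore choose $k_1<k_2<\cdots$ with $\nu(x_{k_j}-x'_{k_j,j})<1/j$. Since $(x'_{k_j,j})_j$ has a RIS subsequence, $\liminf\nu(x_k)=0$. The same holds for every subsequence.

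(b) By (a), bounded block sequences are weakly null. Hence the finite sums $\sum(a_\gamma e_\gamma^*+\phi_\gamma\circ v_\gamma)$, with $\phi_\gamma\in V^*$, are dense in $X^*$. By Lemma \ref{bd}, the norm of such a sum is $2$-equivalent to $\sum(|a_\gamma|+\|\phi_\gamma\|)$.

(c) Relatively weakly compact subsets of an $\ell_1$ sum have uniformly small tails. Apply this to the image of the dual ball under $S^*$, and note that the first $s$ summands vanish on $(I-P_s)X$.
\end{proof}

\section{Dependent sequences}

\begin{Proposition}\label{dep}
Let $(x_k)$ be a $C$-RIS, let $(u_k)$ be a block sequence with the same intervals $E_k$, and let $\|u_k\|_G>\e>0$ for all $k$. For every odd $j$ there is a finitely supported sequence $(a_k)$ in $[0,1]$ such that
\[\Big\|\sum a_ku_k\Big\|\ge\frac{\e n_j}{m_j},\qquad\Big\|\sum a_kx_k\Big\|_G\le\frac{32Cn_j}{m_j^2}.\]
If moreover $\|u_k-tx_k\|_G\ge2\e$ for all $k$ and all $t\in\R$, the second estimate can be achieved for $\|\cdot\|$.
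\end{Proposition}
\begin{proof}
Choose rational convex combinations $b_k^*$ of members of $G$ with $b_k^*(u_k)>\e$. Under the additional hypothesis, the closed convex hull of $\{(g(x_k),g(u_k)):g\in G\}$ contains $(0,2\e)$, by separation in $\R^2$. In that case we also require $\sum|b_k^*(x_k)|\le C$.

Start with a root $\zeta_0$ of weight $j$. Given $\zeta_{s-1}$, with $s\le n_j$, put $i_s=2\zeta_{s-1}$ and choose a later root of weight $i_s$. Extend its chain $n_{i_s}$ times. Each time, first select a new index $k$, with $E_k$ beyond the current node and $j_k>i_s+1$, and then a node with step $b_k^*P_{E_k}$. Let $\eta_s$ be the last node of this chain, and $F_s$ the interval spanned by the chain. Put $a_k=m_{i_s}/n_{i_s}$ for the indices selected at this stage, and let $y_s$ be the sum of the corresponding $a_kx_k$. Let $\zeta_s$ be a node with triple $(\zeta_{s-1},F_s,e_{\eta_s}^*)$. All other $a_k$ are zero.

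No chosen node lies in a selected interval $E_k$. So \eqref{chain} gives $e^*_{\zeta_{n_j}}(\sum a_ku_k)\ge\e n_j/m_j$.

Lemma \ref{exact} applies to each $y_s$, and the weights $i_s$ are distinct and greater than $j$. Hence, for $w(\gamma)>j$,
\[|e_\gamma^*(y_I)|\le16C(1+|I|/m_{j+1}),\qquad \hi{y_I}_{j+1}\le16C|I|/m_{j+1}.\]
For $w(\gamma)=j$ we have trivially $\rho_\gamma|e_\gamma^*(y_I)|\le16C|I|/m_j^2$. Lemma \ref{avg}(a), with constant $16C$ and $\delta=m_j^{-2}$, now gives the estimate for $\|\cdot\|_G$.

For the last assertion it suffices, by Lemma \ref{avg}(b), to show that $|e_\gamma^*(y_I)|\le16C$ when $w(\gamma)=j$. Let $\gamma$ have chain $(\zeta'_r)$ and steps $e^*_{\eta'_r}P_{F'_r}$. The terms $d^*_{\zeta'_r}$ contribute at most $3C(n_j+1)/m_{j+1}\le C$. Consider the numbers $|e^*_{\eta'_r}(P_{F'_r}y_s)|$.

If $\zeta'_{r-1}\ne\zeta_{s-1}$, then $j<w(\eta'_r)\ne i_s$. These numbers therefore add up to at most $16Cn_j^2/m_{j+1}=16C$. If $\zeta'_{r-1}=\zeta_{s-1}$, then $r=s$ and the two chains agree up to this node. The largest such $r$ contributes at most $64C$. For every smaller one $\zeta'_r=\zeta_r$, so the number equals $|e^*_{\eta_r}(y_r)|$, and these add up to at most $\sum|b_k^*(x_k)|\le C$. Altogether $|e_\gamma^*(y_I)|\le C+81C/m_j\le16C$.
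\end{proof}

\begin{Corollary}\label{unc}
The space $X$ does not embed into a space with an unconditional basis.
\end{Corollary}
\begin{proof}
Otherwise the weakly null sequence $(d_\gamma)_{w(\gamma)=2}$ has an unconditional subsequence $(z_k)$. Put $x_k=z_{2k}-z_{2k+1}$ and $u_k=z_{2k}+z_{2k+1}$. Then $(x_k)$ is a RIS equivalent to $(u_k)$, and $\|u_k-tx_k\|_G\ge\frac14$ for all $t$. This contradicts Proposition \ref{dep} for large $j$.
\end{proof}

\section{Saturation of $\Z_p$}

In this section $\ell_p$ stands for $c_0$ when $p=\infty$.

\begin{Lemma}\label{null}
A normalized block sequence with $\|x_k\|_G\to0$ has a subsequence equivalent to the basis of $\ell_p$. For $p=1$, the same conclusion holds if instead $\inf_k\hi{x_k}_k>0$.
\end{Lemma}
\begin{proof}
\emph{The case $p=1$.} By Lemma \ref{high}(c), the first hypothesis implies the second for a subsequence. Choose $f_k\in H_k$ with $f_k(x_k)>\e$, restricting it to $E_k$ if it is of the first kind. Fix a root of weight $0$ and select a subsequence recursively, as follows. Suppose that $k$ terms have been selected, together with $2^k$ chains whose steps are $\pm f_1,\dots,\pm f_k$. Take the next vector and its functional beyond all nodes used so far, with the functional in $H_h$ for some $h$ exceeding these nodes. Then extend each chain in both ways, by nodes beyond that vector. Now \eqref{chain} gives $\|\sum a_kx_k\|\ge\e m_0^{-1}\sum|a_k|$.

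\emph{The upper estimate for $p>1$.} Put $r_0=0$ and $r_k=\max E_k$. Pass to a subsequence with $m_{r_{k-1}}^2\|x_k\|_G\le2^{-k}$. Let $\gamma$ have weight $i\in(r_{k-1},r_k]$. Using Lemma \ref{local} for $l<k$, and the choice of the subsequence for $l>k$, we get
\begin{equation}\label{sparse}
|e_\gamma^*(P_Ex_l)|\le8\cdot2^{-l}\qquad(l\ne k).
\end{equation}
For $p=\infty$ this gives $\|\sum a_kx_k\|\le9\max|a_k|$, and that case is complete.

Let $1<p<\infty$ and $g\in W$. Form a finite tree of pairs $(g_\tau,F_\tau)$, starting from $(g,\N)$. If $g_\tau=\pm e_\gamma^*$ with $w(\gamma)=0$, and $F_\tau$ meets at least two of the $E_k$, the successors of $\tau$ are the pairs $(b_r^*,F_r\cap F_\tau)$ from \eqref{chain}. Otherwise $\tau$ is terminal. A vertex of depth $t$ enters the resulting expansion of $g$ with coefficient $\pm m_0^{-t}$.

At each depth the intervals are disjoint. Hence at each depth at most two nonterminal vertices, and at most $2n_0$ vertices in all, meet a given $E_k$. With constants $C'$ depending only on $p$, the $d^*$ terms of the expansion therefore contribute at most $C'\sum|a_k|\,\|x_k\|_G$ to $g(\sum a_kx_k)$.

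By \eqref{sparse}, each terminal $\tau$ has at most one $k$ with $|g_\tau(P_{F_\tau}x_k)|>8\cdot2^{-k}$. Assign $\tau$ to that $k$. The unassigned pairs $(\tau,k)$ contribute at most $C'\sum2^{-k}|a_k|$. The vertices assigned to $k$ contribute at most $C'|a_k|m_0^{-t_k}$, where $t_k$ is their least depth. Every vertex has at most $n_0$ successors, so $\sum m_0^{-qt_k}=\sum n_0^{-t_k}\le1$. H\"older's inequality gives the upper $\ell_p$ estimate.

\emph{The lower estimate for $1<p<\infty$.} Choose $g_k\in W$ with $g_k(x_k)\ge\frac12$. Let $\sum_{k\le N}|a_k|^p=1$. Place successive intervals of lengths $\mu_k=(|a_k|^p+2^{-k})/2$ in $[0,1)$. The $k$-th of them contains an $n_0$-adic interval of length $n_0^{-t_k}>\mu_k/(2n_0)$, and $t_k\le k+2$. These $n_0$-adic intervals are the leaves of a tree in which every vertex has at most $n_0$ successors.

Traverse the tree from left to right, building a chain of weight $0$ for each nonterminal vertex, with one step for each successor. For the $k$-th leaf the step is $\operatorname{sign}(a_k)g_kP_{E_k}$. For a nonterminal successor it is $e_\eta^*P_F$, where $\eta$ ends the chain of that successor and $F$ spans that chain.

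This needs at most three nodes before $E_1$, and at most $t_k+t_{k+1}\le2k+5$ nodes between $E_k$ and $E_{k+1}$. For each $k$ there are only finitely many possible requirements, whatever $N$ and $(a_k)$ may be. So we can pass in advance to a subsequence whose gaps accommodate all of them. The last node constructed then gives
\[\Big\|\sum a_kx_k\Big\|\ge\tfrac12\sum n_0^{-t_k/q}|a_k|\ge\tfrac12(4n_0)^{-1/q}.\qedhere\]
\end{proof}

\begin{Proposition}\label{sat}
The space $X$ is $\ell_p$ saturated.
\end{Proposition}
\begin{proof}
An infinite dimensional subspace on which some $P_s$ is not strictly singular contains $\ell_p$. Any other contains a small perturbation of a normalized block sequence. So let $Y$ be the span of such a block sequence, and suppose that $\overline Y$ does not contain $\ell_p$. By Lemma \ref{null}, after discarding finitely many terms, there is $\e>0$ with $\|x\|_G>\e\|x\|$ for all nonzero $x\in Y$. By the same lemma, for each $j$ there is $h\ge j$ such that $\hi x_h\le\|x\|/m_j$ for all $x\in Y$ supported beyond $h$.

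Let $l=16m_hn_h$. We claim that arbitrarily far out there are successive $z_1,\dots,z_l$ in the unit ball of $Y$ whose average $x$ has norm at least $\frac12$. Otherwise, far enough out, every average of $l^t$ successive vectors of the unit ball has norm at most $2^{-t}$. Take a large even $i$ and $t=m_i$, so that $l^t\le n_i$. Choosing normalized vectors and nodes of weight $i$ alternately, we obtain such an average of norm at least $\e/m_i$. This is impossible for large $i$.

Take such an $x$ beyond $h$. By \eqref{rec}, $|e_\gamma^*(P_Ex)|\le(8n_i+8)/l+1/m_i\le2/m_i$ whenever $1\le w(\gamma)=i<h$. When $p=1$ we also have $\beta(x)\le3/m_j$, and $o_i(x)\le2/m_i$ for $i<j$. By Lemma \ref{high}(a), $x$ is $(3,j)$-regular.

Thus $Y$ contains a $3$-RIS with $\|x_k\|_G>\e/2$. Proposition \ref{dep}, with $u_k=x_k$, gives nonzero vectors of $Y$ with $\|z\|_G/\|z\|$ arbitrarily small. This is a contradiction.
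\end{proof}

\section{The space $\mathfrak L(\Z_p)$}

\begin{Proposition}\label{scalar}
For every operator $T$ on $X$ there is $\lambda\in\R$ such that $S=T-\lambda I$ satisfies $\|Sx_k\|_G\to0$ for every RIS $(x_k)$. If $p>1$, then $\|JS(I-P_s)\|\to0$.
\end{Proposition}
\begin{proof}
Let $(x_k)$ be a RIS. For each $s$ we have $\|P_sTx_k\|\to0$. This follows from Proposition \ref{shrink}(c) if $p>1$, and from the Schur property if $p=1$. We first claim that
\begin{equation}\label{dist}
\inf_{t\in\R}\|Tx_k-tx_k\|_G\to0.
\end{equation}
If not, we may assume that these numbers exceed $3\e$. Passing to a subsequence and enlarging the intervals, we find $u_k\in P_{E_k}X$ with $\|Tx_k-u_k\|\le2^{-k}\e$. Proposition \ref{dep} then gives $\e n_j/m_j\le32C\|T\|n_j/m_j^2+\e$ for all odd $j$, which is false.

By \eqref{dist} there are $\lambda$ and an infinite set $L$ of nodes of weight $2$ such that $\|Sd_\gamma\|_G\to0$ along $L$. Given a RIS $(x_k)$, pass to a subsequence and choose $\gamma_k\in L$ with $E_k<\gamma_k<E_{k+1}$. We may require that $\|P_{\{\gamma_k\}}Sx_k\|\to0$ and that $(x_k+d_{\gamma_k})$ is a RIS. By \eqref{dist}, there are scalars $\mu_k$ with $\|Sx_k-\mu_kx_k-\mu_kd_{\gamma_k}\|_G\to0$. Applying $P_{\{\gamma_k\}}$ shows that $\mu_k\to0$. So every RIS has a subsequence on which $\|Sx_k\|_G\to0$, which proves the first assertion. The second follows from Proposition \ref{shrink}(a).
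\end{proof}

\begin{proof}[Proof of Theorem A]
Let $p=\infty$. Parts (i) and (ii) follow from Proposition \ref{sat}, Corollary \ref{unc}, Lemma \ref{bd} and Proposition \ref{shrink}.

For (iii), let $S$ be as in Proposition \ref{scalar}. Then $JS$ is compact, so $\|(I-P_r)JS\|\to0$. We can therefore choose $0=r_0<r_1<\cdots$ such that, with $E_l=(r_{l-1},r_l]$ and $\tau_l=2^{-l}m_{r_{l-2}}^{-2}$,
\[\|P_{E_l}Sx\|_G\le4^{-l}\tau_l\|x\|\qquad(x\in X,\ l\ge2).\]
Put $\Lambda_1=\emptyset$ and $\Lambda_l=\{\gamma\in E_l:\rho_\gamma\le\tau_l\}$ for $l\ge2$. Let $t_\gamma=1$ on $\Lambda_l$ and $t_\gamma=2^{-l}$ on $E_l\setminus\Lambda_l$. Define
\[(Ax)(\gamma)=t_\gamma^{-1}e_\gamma^*(P_{E_l}Sx)\quad(\gamma\in E_l),\qquad Bu=\sum_l\iota_{r_l}(tu1_{E_l}).\]
On $\Lambda_l$ we have $|Ax|\le\|P_{E_l}Sx\|$. On $E_l\setminus\Lambda_l$, for $l\ge2$, we have $|Ax|\le2^{-l}\|x\|$. So $A:X\to c_0$ is bounded.

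To bound $B$, let $u$ be finitely supported with $\|u\|_\infty\le1$. The coordinates outside the sets $\Lambda_l$ contribute at most $\sum2^{1-l}$. The vectors $y_l=\iota_{r_l}(u1_{\Lambda_l})$ satisfy $\|y_l\|\le2$ and $\|y_l\|_G\le2\tau_l$, by Lemma \ref{bd}. Let $\gamma$ have weight $i\in E_k$. For $l<k$, Lemma \ref{local} gives $|e_\gamma^*(y_l)|\le16\cdot2^{-l}$. For $l\ge k+2$, we have $|e_\gamma^*(y_l)|\le2m_i^2\tau_l\le2^{1-l}$. Hence $\|\sum y_l\|\le22$, and $B$ extends to an operator $c_0\to X$. Finally, $BAx=\sum_lP_{E_l}Sx=Sx$.

For (iv), note that the operators factoring through $c_0$ form an ideal, which is proper by (i). So a projection $\lambda I+S$ has $\lambda\in\{0,1\}$, and one of the two projections of the decomposition factors through $c_0$. Its range, say $Y$, is then isomorphic to $c_0$. By (i) and Sobczyk's theorem, $Z$ contains a complemented copy of $c_0$. Hence $Z\cong Z\oplus c_0\cong X$.
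\end{proof}

From now on $p<\infty$, and $S$ is as in Proposition \ref{scalar}. We identify $X$ with $JX$.

\begin{Lemma}\label{taub}
The closure of $B_X$ in $X_G$ is $B_X$.
\end{Lemma}
\begin{proof}
Let $\zeta$ be in this closure. Then $\|P_E\zeta\|\le4$ for finite $E$, and $\|P_E\zeta\|_G\to0$ as $\min E\to\infty$. In particular $d_\gamma^*(\zeta)\to0$ along the nodes of weight $0$. Suppose that $\kappa=\lim_t\sup_{E>t}\|P_E\zeta\|$ is positive, and let $0<\kappa'<\kappa$.

After any node of weight $0$ whose chain can be extended, there is an admissible step $f$ with $f(\zeta)\ge c\kappa'$. Here $c=1$ if $p>1$, and $c=\frac14$ if $p=1$ by Lemma \ref{high}(c). Building chains of age $a$ farther and farther out, we get $\kappa\ge ac\kappa/m_0$ from \eqref{chain}. This is false for $a=n_0$ if $p>1$, and for large $a$ if $p=1$.

So $(P_t\zeta)$ converges in $X$, and $\zeta\in X$. Each $g\in W$ is continuous on $X_G$, so $\|\zeta\|\le1$.
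\end{proof}

When $p=1$ we need two further facts. First, for every $\e>0$ there is $t$ such that
\begin{equation}\label{good}
\|Sx\|\le\e\|x\|\quad\text{for all $s>t$ and all $x\in P_{(t,s]}X$ of type }2.
\end{equation}
Otherwise there is a RIS with $\|Sx_k\|\ge\e$. The sequence $(Sx_k)$ is weakly null, and $\|Sx_k\|_G\to0$. By the Schur property of $P_sX$, a subsequence is a small perturbation of a block sequence. Lemma \ref{null} then yields a weakly null sequence equivalent to the basis of $\ell_1$, which is absurd.

\begin{Lemma}\label{omega}
If $p=1$, the restriction of $JS$ to the closed span of $(d_\gamma)$ is weakly compact.
\end{Lemma}
\begin{proof}
Let $\omega$ be the supremum of the numbers $c\ge0$ with the following property: for every $N$ there are $s$ and $u_1,\dots,u_N\in\ell_\infty^s$ with $\sum|u_i|\le1$ and $\|S\iota_su_i\|_G\ge c$.

It suffices to prove that $\omega=0$. Indeed, an ultraproduct of the spaces $\ell_\infty^s$ is a $C(K)$ space, so the ultraproduct of the operators $JS\iota_s$ is then weakly compact. The operator in the statement factors through it, by $x\mapsto((e_\gamma^*(x))_{\gamma\le s})_s$.

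Suppose that $\omega>0$. We use the following selection.

\smallskip
$(*)$ \emph{Given $t,N\in\N$, $\e>0$ and $f_1,\dots,f_N\in X^*$, there are $s>t$ and $u_1,\dots,u_N\in\ell_\infty^s$, vanishing on $[1,t]$, such that $\varphi=\sum|u_i|\le1$, $\|(I-P_t)S\iota_su_i\|_G>\omega/2$, and $|f_l(\iota_sv)|\le\e$ for all $l$ whenever $|v|\le\varphi$.}

\smallskip
To see this, take a much longer family as in the definition of $\omega$, with $c=3\omega/4$. The sums over $i$ of
\[\|u_i1_{[1,t]}\|_\infty,\qquad\|P_tS\iota_su_i\|^2,\qquad\sum_\gamma|u_i(\gamma)f_l(\iota_s1_{\{\gamma\}})|\]
are bounded independently of $s$ and of the length. For the second sum we use that $P_tX$ has cotype $2$. Keep $N$ members for which all these quantities are sufficiently small, and delete their first $t$ coordinates. This proves $(*)$.

Fix $N$ and $\e$, and let $t_0$ be given by \eqref{good}. Put $M_r=(1+4/n_2)^r$, so that $M_r\le e^4$ for $r\le n_2$. By induction on $r\le n_2$ we find $s$, vectors $w_1,\dots,w_N\in\ell_\infty^s$ vanishing on $[1,t_0]$, and nodes $\xi_1,\dots,\xi_N$ of weight $2$ and age $r$. With $x_i=\iota_sw_i$, they will satisfy
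\begin{equation}\label{grow}
\sum_i|w_i|\le M_r,\qquad e^*_{\xi_i}(Sx_i)\ge\frac{r\omega}{2m_2}-O(r\e).
\end{equation}
All implied constants are absolute. For $r=0$ take $w_i=0$ and roots.

For the inductive step choose $t$ beyond $s$, $t_0$ and the $\xi_i$, with $\|(I-P_t)Sx_i\|<\e$. Apply $(*)$ with $f_i=e_{\xi_i}^*S$, obtaining $s'$, $u_i$ and $\varphi$. Define $w_i'\in\ell_\infty^{s'}$ by $w_i'(\gamma)=0$ if $w(\gamma)\in\{1,2\}$, and $w'_i(\gamma)=e_\gamma^*(x_i)$ otherwise. In the latter case $m_{w(\gamma)}\ge n_2$. So \eqref{cut} and Lemma \ref{bd}, applied to the vectors $\sum\pm x_i$, give $\sum|w_i'|\le M_{r+1}$. By \eqref{good}, $\|S\iota_{s'}w_i'-Sx_i\|=O(\e)$. Put
\[w_i''=(1-\varphi)w_i'\pm u_i,\qquad x_i'=\iota_{s'}w_i''.\]
For every choice of signs, $\sum|w_i''|\le M_{r+1}$ and $e^*_{\xi_i}(Sx'_i)=e^*_{\xi_i}(Sx_i)+O(\e)$.

Choose $g_i\in G$ and finite intervals $F_i>t$ with $g_i(P_{F_i}S\iota_{s'}u_i)>\omega/2$. For one of the two signs in $w_i''$ we have $|g_i(P_{F_i}Sx_i')|>\omega/2$. Fix this sign, and replace $g_i$ by $-g_i$ if the value is negative. Take a node $\xi_i'$ with triple $(\xi_i,F_i,g_i)$, so large that $|d^*_{\xi_i'}(Sx_i')|<\e$. Then \eqref{grow} holds for $r+1$, with $w_i''$ and $\xi_i'$.

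Take $r=n_2$. Since $e^*_{\xi_i}\in G$, and $N$ and $\e$ are arbitrary, we get $\omega\ge e^{-4}n_2\omega/(2m_2)>\omega$. This is a contradiction.
\end{proof}

\begin{Proposition}\label{ideal}
For $p<\infty$ we have $\|S|_{V_s}\|\to0$, and $S^2$ is a norm limit of operators factoring through $\ell_p$.
\end{Proposition}
\begin{proof}
Let $p>1$. The operator $JS$ is the norm limit of the weakly compact operators $JSP_s$, so it is weakly compact. Thus every bounded sequence has a subsequence $(x_k)$ for which $(Sx_k)$ converges weakly in $X_G$. The limit lies in $X$, by Lemma \ref{taub}. The convergence is also weak in $X$, since the decomposition is shrinking. So $S$ is weakly compact, and $\|S-SP_s\|\to0$ by Proposition \ref{shrink}(c). Both assertions follow.

Let $p=1$. The vectors of $V_s$ have type $2$, so the first assertion follows from \eqref{good}. Fix a free ultrafilter on $\N$. For $u\in\ell_\infty$, let $\Sigma u$ be the weak limit in $X_G$ of $S\iota_s(u|_{[1,s]})$ along it. This limit exists by Lemma \ref{omega}. By Lemma \ref{taub}, $\Sigma$ is a bounded operator from $\ell_\infty$ into $X$.

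Given $\e$, take $t$ as in \eqref{good}. Let $Q$ be the natural projection onto $V_1\oplus\dots\oplus V_t$, and define $A:X\to\ell_\infty$ by $Ax=(e_\gamma^*(x-Qx))_\gamma$. If $x$ is finitely supported and $s$ is large, the vector $x-Qx-\iota_s(Ax|_{[1,s]})$ lies in $P_{(t,s]}X$. It has type $2$ and norm at most $2\|x\|$. By \eqref{good} and Lemma \ref{taub},
\[\|S-SQ-\Sigma A\|\le2\e.\]
The operator $(\Sigma A)^2$ is compact, by fact iii of the Introduction, so it is the norm limit of $P_s(\Sigma A)^2$. The other terms of $(SQ+\Sigma A)^2$ factor through $QX\cong\ell_1$. Letting $\e\to0$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem B]
By Proposition \ref{sat}, Corollary \ref{unc} and Proposition \ref{shrink}, only the decompositions remain to be described. Let $P=\lambda I+S$ be the projection onto $Y$ along $Z$. Since $\|S|_{V_s}\|\to0$, we have $\lambda^2=\lambda$. Exchanging $Y$ and $Z$ if necessary, we may assume that $P=S$.

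Then $P=S^2$ is a limit of operators factoring through $\ell_p$. So the identity of $Y$ factors through $\ell_p$, and $Y\cong\ell_p$. For large $s$ the map $v_s(I-P):V_s\to V$ is invertible, so $Z$ contains a complemented copy of $\ell_p$. Hence $Z\cong Z\oplus\ell_p\cong X$.
\end{proof}

\section{The complemented subspaces of $\X$}

We recall the definition from \cite{AP}. In this section
\[m_1=2^8,\quad m_{j+1}=m_j^5,\quad n_1=2^7,\quad n_{j+1}=(2n_j)^{4\log_2m_{j+1}}.\]
The set $G_0$ is the smallest symmetric subset of $c_{00}$ that contains the unit vectors $e_l^*$ and is closed under two operations. The first forms $m_a^{-1}(f_1+\dots+f_d)$, for even $a$, $d\le n_a$ and $f_1<\dots<f_d$. The result is said to have weight $m_a$. The second forms $\sum\lambda_if_i$, where the $\lambda_i$ are rational, $\sum\lambda_i^2\le1$, and the $f_i$ have pairwise different weights. Restriction to an interval preserves $G_0$ and weights, and $\|f\|_\infty\le1$ on $G_0$.

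There are disjoint infinite sets $\Omega_1,\Omega_2$ of even integers, and an injection $\sigma$ from the finite block sequences of nonzero members of $G_0$ into $\Omega_2$. It satisfies $m_{\sigma(h_1,\dots,h_s)}>1/|h_i(e_l)|$ for every nonzero coordinate $h_i(e_l)$. For odd $j\ge3$, such a block sequence $(h_s)_{s\le n_j}$ is \emph{special} if $h_s$ has weight $m_{a_s}$, where
\[a_1\in\Omega_1,\qquad m_{a_1}>n_j^2,\qquad a_{s+1}=\sigma(h_1,\dots,h_s).\]
The $a_s$ are then distinct, and $m_{a_s}>n_j^2$ for all $s$. The \emph{special functionals of order $j$} are the restrictions to intervals of the functionals $\pm m_j^{-1}\sum h_s$. The norm of $\X$ is given by $G_0$ and all the special functionals.

Our argument rests on the observation that one functional can be produced with many different weights. It can then occur in many special sequences at once.

Call even positive integers \emph{letters}. For a word or a set $w$ of letters, let $m_w$ and $n_w$ be the products of the corresponding $m_a$ and $n_a$. Let $\|x\|_a$ be the supremum of $|f(x)|$ over the $f\in G_0$ of weight $m_a$.

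\begin{Lemma}\label{words}
For each $r$ there is $C_r\ge1$ with the following property. Let $A$ be a nonempty set of at most $r$ letters, and let $x=\frac{m_A}{n_A}1_L$ with $|L|=n_A$. Then $\|x\|_{G_0}\le C_r$, $\sum_a\|x\|_a\le C_r$, and for every $j$
\[\sum_{a>j,\ a\notin A}\|x\|_a\le C_r\big(m_{j+1}^{-1}+m_{\min A}^{-1/2}\big).\]
\end{Lemma}
\begin{proof}
Induction on the construction of $G_0$ shows that
\[|f(1_F)|\le\sum_w\min\{|F|,n_w\}/m_w\]
for all $f\in G_0$ and all finite $F$. The sum runs over all words, including the empty one. If $f$ has weight $m_a$, only words beginning with $a$ are needed. Indeed, for the first operation use $\sum_{i\le n_a}\min\{|F_i|,n_w\}\le\min\{|F|,n_an_w\}$, valid for disjoint $F_i\subset F$. For the second use $|\lambda_i|\le1$. Hence $\|x\|_a$ is at most the sum, over words beginning with $a$, of
\[\tau(w)=\frac{m_A}{m_w}\min\Big\{1,\frac{n_w}{n_A}\Big\}.\]

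Let $B$ be a multiset of at most $r+1$ letters. Since $\sum_a1/m_a\le\frac14$, the words consisting of $B$ and $t$ further letters satisfy
\[\sum1/m_w\le(t+r+1)^{r+1}4^{-t}/m_B=O(2^{-t}/m_B).\]
Implied constants depend only on $r$. So the words containing $A$ have total $\sum\tau(w)=O(1)$. Those containing $A$ and a letter $a\notin A$ have total $O(1/m_a)$.

For any other word, let $c$ be the largest letter of $A$ missing from it, and let $B=\{a\in A:a>c\}$. The word consists of $B$ and a remainder $w'$ that omits $c$. Moreover $m_A\le m_Bm_c^{25/24}$ and $n_A\ge n_Bn_c$. There are three cases.
\begin{enumerate}
\item The words for which $w'$ has a letter greater than $c$ have total $O(m_c^{25/24-25})$.
\item Those for which $w'$ has length at least $2\log_2m_c$ have total $O(m_c^{25/24-2})$.
\item For the rest $n_{w'}\le n_c^{1/2}$, so $n_w/n_A\le m_c^{-2}$. Their total is again $O(m_c^{25/24-2})$.
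\end{enumerate}
Summing over $c\in A$ gives $O(m_{\min A}^{-1/2})$. Finally, $\|x\|_{G_0}\le\max\{1,\sum_a\|x\|_a\}$.
\end{proof}

\begin{Proposition}\label{findim}
Let $Z$ be finite dimensional, let $L\subset\N$ be infinite, and let $\e>0$. For every large odd $j$ there are operators $U:Z\to\X$ and $Q:\X\to Z$ of norm at most $2$, with $QU=I$, that involve only finitely many coordinates, all in $L$. Moreover $|g(Uz)|\le\e\|z\|$ for every $g\in G_0$ and every special functional $g$ of order other than $j$.
\end{Proposition}
\begin{proof}
Choose a basis $b_1,\dots,b_d$ of $Z$ with $\|b_u\|\le1/m_2$. Choose $\phi_1,\dots,\phi_r\in B_{Z^*}$ such that $\max_v|\phi_v(z)|\ge\|z\|/2$ and all the numbers $c_{vu}=\phi_v(b_u)$ are nonzero rationals. Then $c_{vu}e_l^*=(c_{vu}m_2)(m_2^{-1}e_l^*)\in G_0$. Write $m=m_j$, $n=n_j$, $\delta=m^{-2}$ and $N=\lfloor n/d\rfloor$. Let $u(k)\in\{1,\dots,d\}$ be the residue of $k$ modulo $d$. Implied constants depend only on $Z$.

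Let $A_1=\{a\}$, with $a\in\Omega_1$ and $m_a>n^2$. Given $A_k$, choose $L_k\subset L$ after the previous sets, with $|L_k|=n_{A_k}$, and put
\[x_k=\frac{m_{A_k}}{n_{A_k}}1_{L_k},\qquad f_k=\frac{1_{L_k}}{m_{A_k}},\qquad f_k^v=c_{v,u(k)}f_k,\]
\[A_{k+1}=\{\sigma(f_1^v,\dots,f_k^v):v\le r\}.\]
We can build $f_k^v$ by applying the operations indexed by $A_k$ in any order. So it has weight $m_a$ for every $a\in A_k$, and $(f_k^v)_{k\le n}$ is special for each $v$. The sets $A_k$ are disjoint, and $m_a>n^2$ for their elements. By Lemma \ref{words},
\begin{equation}\label{off}
\sum_{a>j,\ a\notin A_k}\|x_k\|_a\le2C_r\delta.
\end{equation}
Define
\[Ub_u=\frac mN\sum_{k\le Nd,\ u(k)=u}x_k,\qquad Qx=\frac1m\sum_{k\le Nd}f_k(x)b_{u(k)}.\]
Then $QU=I$. Each $\phi_v\circ Q$ is a special functional, so $\|Q\|\le2$.

Let $z=\sum t_ub_u$ with $\max|t_u|=1$. Put $y_I=\sum_{k\in I}t_{u(k)}x_k$ and $y=y_{[1,Nd]}$, so that $Uz=\frac mNy$.

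\emph{Members of $G_0$.} Put $C=3rC_r$. Apart from the $\pm e_l^*$, each member of $G_0$ is a sum $\sum\lambda_ag_a$, where $g_a$ has weight $m_a$ and $\sum\lambda_a^2\le1$. By \eqref{off} and the Cauchy--Schwarz inequality, the terms with $a>j$ contribute to its value at $y_I$ at most
\[C_r\sqrt{r|I|}+2C_r\delta|I|\le C(\delta^{-1}+\delta|I|).\]
For at most $n_{j-1}$ successive $h_s\in G_0$, there are disjoint intervals $I_s\subset I$ with
\begin{equation}\label{low}
\sum_s|h_s(y_I)|\le2n_{j-1}C+\sum_s\|y_{I_s}\|_{G_0}.
\end{equation}
Apply this to the terms with $a<j$, using $\sum1/m_a\le\frac12$. Induction on $t$ gives
\[\|y_I\|_{G_0}\le C\big(\delta^{-1}(2n_{j-1})^t+(2\delta+2^{-t})|I|\big).\]
For $t=2\log_2m$ this yields $\|y_I\|_{G_0}\le C(m^2\sqrt n+3\delta|I|)$. Since $n_{j-1}m^4\le\sqrt n$, we get $\|y\|_{G_0}=O(\delta n)$.

\emph{Special functionals of order $i\ne j$.} If $i<j$, \eqref{low} and the last estimate for $y_I$ again give $O(\delta n)$. If $i>j$, the weights in the special sequence are distinct, so the value at $y$ is at most $m_i^{-1}\sum_k\sum_a\|x_k\|_a=O(\delta n)$. Thus all functionals considered so far are $O(1/m)$ on $Uz$.

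\emph{Special functionals of order $j$.} Let $g$ be a restriction of $\pm m^{-1}\sum h_s$, where $h_s$ has the prescribed weight $m_{a_s}$. If $a_s\in A_k$, the injectivity of $\sigma$ gives $s=k$ and $(h_1,\dots,h_{k-1})=(f_1^v,\dots,f_{k-1}^v)$ for some $v$. Let $K$ be the largest such $k$, or $K=1$ if there is none. By \eqref{off}, the terms with $s\ge K$ contribute $O(1+\delta n)$ to $mg(y)$. Among the terms with $s<K$, each complete period of $d$ indices contributes $\pm\phi_v(z)$, and the incomplete periods contribute $O(1)$. Therefore
\[|g(Uz)|\le\|z\|+O(1/N+\delta).\]
Since $\|z\|$ is bounded below independently of $j$, taking $j$ large completes the proof.
\end{proof}

The next lemma is a form of results of Johnson and Zippin \cite{JZ}. We include its proof.

\begin{Lemma}\label{jz}
Let $Y\subset c_0$ have finite rank operators $R_n$ with $R_n\to I$ and $R_n^*\to I$ strongly. Then $Y$ is isomorphic to a complemented subspace of $\mathcal C$.
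\end{Lemma}
\begin{proof}
Let $\pi_n$ be the basis projections of $c_0$. The compact operators $R_n-\pi_n|_Y$ have adjoints tending strongly to $0$. By \cite{Ka}, such a sequence is weakly null in $\mathcal K(Y,c_0)$. So there are successive convex combinations with $\|R'_n-\pi'_n|_Y\|\le2^{-n}\e$. Put $R_n'=0$ and $\pi_n'=0$ for $n\le0$, and let $D_n=R'_n-R'_{n-1}$.

The map $Ay=(D_ny)$ takes $Y$ into $(\sum D_nY)_{c_0}$. The diagonal operators $\pi'_{n+1}-\pi'_{n-2}$ are positive and sum to $3I$. Hence $B(y_n)=\sum(R'_{n+1}-R'_{n-2})y_n$ defines a bounded operator back into $Y$. Since $(\pi'_{n+1}-\pi'_{n-2})(\pi'_n-\pi'_{n-1})=\pi'_n-\pi'_{n-1}$, we have $\|BA-I\|=O(\e)$. Finally, every $c_0$ sum of finite dimensional spaces is isomorphic to a complemented subspace of $\mathcal C$.
\end{proof}

\begin{proof}[Proof of Theorem C]
Write $\mathcal C=(\sum Z_i)_{c_0}$. Fix an infinite $L\subset\N$ and $0<\e<1$. Apply Proposition \ref{findim} to each $Z_i$ with the constant $2^{-i}\e$, using successive subsets of $L$ and distinct orders $j_i$. Each norming functional is $2^{-i}\e$-small on the image of $Z_i$ for all but at most one $i$. So the maps combine to operators $U:\mathcal C\to\X$ and $Q:\X\to\mathcal C$ with
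\[QU=I,\qquad\|U\|\le3,\qquad\|Q\|\le2,\qquad\|Uz\|_\infty\le\e\|z\|,\]
and the range of $U$ is supported on $L$.

Thus $\mathcal C$ is complemented in $\X$. In particular, so are the spaces $(\sum_n\ell_r^n)_{c_0}$, $1<r\le2$. These are pairwise nonisomorphic, as their duals have different optimal cotypes. Hence $\X$ is not quasi-prime.

For the classification we use two results of \cite{AP}: the basis of $\X$ is shrinking, and in every decomposition $\X=Y\oplus Z$ one summand, say $Y$, embeds into $c_0$. Let $P$ be the projection onto $Y$. Composing the basis projections with $P$ gives operators as in Lemma \ref{jz}. So $Y$ is isomorphic to a complemented subspace of $\mathcal C$. Since $\mathcal C\cong c_0(\mathcal C)$, Pe\l czy\'nski's decomposition method gives $Y\oplus\mathcal C\cong\mathcal C$.

The sequence $(Pe_l)$ is weakly null in a subspace of $c_0$. So there are an infinite $L$ and a constant $M$ with $\|Px\|\le M\|x\|_\infty$ for all finitely supported $x$ with support in $L$. Construct $U$ and $Q$ on this $L$, with $2M\e<1$. Then $Q(I-P)U$ is invertible, so $\mathcal C$ is isomorphic to a complemented subspace of $Z$. Consequently
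\[Z\cong Z\oplus\mathcal C\cong Z\oplus Y\oplus\mathcal C\cong\X\oplus\mathcal C\cong\X.\]
This proves that $\X$ is primary and completes the classification.
\end{proof}

\end{document}
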